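\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Shy couplings beyond rigid motions}
\author{Claude}
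\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramson, Burdzy and Kendall conjectured that a bounded domain which admits a shy coupling of reflected Brownian motions also admits one realized by a rigid motion. We disprove this conjecture by domains with real analytic boundary in every dimension $n\ge7$, and by domains with convex corners in every dimension $n\ge2$. We also treat a shy coupling as a stochastically invariant set which avoids the diagonal, and study this set through its normal vectors. This gives a necessary condition for shyness in terms of the curvature of the boundary. We deduce that a generic smooth bounded domain, of any dimension and any topological type, admits no shy coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider, in a bounded domain $\cD\subset\R^n$ with $n\ge2$, two reflected Brownian motions
\begin{align}\label{SDE}
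dX_t=dB_t+\nu(X_t)\,dL^X_t,\qquad dY_t=dB'_t+\nu(Y_t)\,dL^Y_t.
\end{align}
Here $\nu$ is the inward unit normal, $L^X$ and $L^Y$ are the boundary local times, and $B$ and $B'$ are Brownian motions for a common filtration. Such a pair is called a (co-adapted) \emph{coupling}. The precise setting is described in Section \ref{sec-main}.

A coupling is \emph{shy} if $\inf_{t\ge0}|X_t-Y_t|>0$ with positive probability. The basic example is $Y=S(X)$, where $S$ is a rigid motion which preserves $\bD$ and fixes none of its points, such as a rotation of an annulus.

Shy couplings were introduced by Benjamini, Burdzy and Chen \cite{BBC}. They have been ruled out in classes of convex domains \cite{BBC,Kendall}, in CAT(0) domains, which include the simply connected planar ones \cite{BBK1}, and in domains whose loops can be shortened to points at a uniform rate, which include the star-shaped ones \cite{BBK2}. Section 6 of \cite{BBK2} also rules them out in certain domains obtained by attaching a large piece to a given one. On metric graphs \cite{BBC} and on positively curved manifolds \cite{PP} there are shy couplings which owe nothing to symmetry. For Euclidean domains, Bramson, Burdzy and Kendall made two conjectures in the concluding section of \cite{BBK1}:
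\begin{enumerate}
\item[(R)] If a bounded domain admits a shy coupling, then it admits a shy coupling realized by a rigid motion of the domain.
\item[(C)] A bounded contractible domain admits no shy coupling.
\end{enumerate}
They observed that an individual shy coupling need not come from a rigid motion, but their example, an annulus times an interval, satisfies (R). A version of (R), with an arbitrary deterministic function in place of the rigid motion, is on Burdzy's list of open problems \cite{Burdzy}.

Our main purpose is to disprove (R), in both versions. We also show that shy couplings are exceptional among smooth domains, whatever their topology.

Our use of invariant sets and their normal vectors in Section \ref{sec-nec} draws on the work of Abi Jaber and Tappe \cite{AT}, which builds on \cite{ABI}. They show that a diffusion with drift $b$ and smooth dispersion matrix $C$ can be kept in a closed set if and only if, at each point of the set, every proximal normal $u$ satisfies
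\begin{align}
&Cu=0,\label{cond-1}\\
&\la u,b\ra-\frac12\sum_j\la u,DC^j\,(CC^+)^j\ra\le0.\label{cond-2}
\end{align}
Here the index $j$ selects a column, and $C^+$ is the Moore--Penrose pseudoinverse. Their key point is that no square root of $C$ enters. For the pair \eqref{SDE} we have $b=0$ away from the boundary, and
\begin{align}\label{C-def}
C=\begin{pmatrix}I&J^\top\\ J&I\end{pmatrix},
\end{align}
where $J$ is the correlation matrix of the two noises. The theorems of \cite{AT} cover neither reflection nor an unknown $J$, so we prove the versions that we need.

For our first main result (Theorem \ref{thm-counter}) we keep the pair in a set of the form $\{(x,y):f(x)=g(y)\}$. On such a set, \eqref{cond-1} and \eqref{cond-2} are equivalent to our requirement that $f$ and $g$ have the same Gram matrix of gradients and the same Laplacian. This can happen although no rigid motion carries $f$ to $g$: an isoparametric quartic of Cartan \cite{Cartan} and its negative lead to such a pair. We obtain, for every $n\ge7$, a real analytic domain which admits a shy coupling, while all its symmetries fix one interior point. If convex corners are allowed, as they are in \cite{BBK1}, there is an elementary example for every $n\ge2$.

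For our second main result (Theorem \ref{thm-nec}) we test an invariant set for small times $t$, as the necessity argument of \cite{AT} does with normal vectors. There, the orders $t^{1/2}$ and $t$ give \eqref{cond-1} and \eqref{cond-2}. A concave reflecting boundary contributes a term of the intermediate order $t^{3/4}$, and this term compares the curvatures met by $X$ and $Y$. The resulting condition fails for almost every polynomial perturbation of the boundary (Theorem \ref{thm-generic}).

Section \ref{sec-main} contains the framework and the statements. In Section \ref{sec-manifolds} we construct invariant manifolds for \eqref{SDE}, and in Section \ref{sec-examples} we give the counterexamples. The necessary condition is derived in Section \ref{sec-nec}, and its generic failure in Section \ref{sec-generic}. The proof of a lemma on deterministic couplings is postponed to Section \ref{sec-rigid}. Appendix \ref{app-geo} collects background on smooth domains, and Appendix \ref{app-wild} shows that (C) fails if no boundary regularity is imposed.

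\section{Presentation of the main results}\label{sec-main}

\subsection{The general framework}

The following hypothesis, taken from \cite{BBK1,BBK2}, is imposed everywhere except in Appendix \ref{app-wild}. It covers smooth domains and allows convex corners.

\begin{assumption}\label{ass-reg}
The set $\cD\subset\R^n$ is bounded, open and connected, and it satisfies the uniform exterior sphere condition and the uniform interior cone condition.
\end{assumption}

We use four known facts about such domains.
\begin{enumerate}
\item[(F1)] The Skorokhod equation has a unique solution, which depends continuously on the starting point and the driving path. Normally reflected equations with bounded Lipschitz coefficients have unique strong solutions \cite{Saisho}.
\item[(F2)] The semigroup $(P_t)$ of reflected Brownian motion is associated with the form $\frac12\int_\cD|\nabla u|^2$ on $H^1(\cD)$, and it has discrete spectrum. The transition densities are positive and converge uniformly to $1/|\cD|$ as $t\to\infty$. The process almost surely visits every nonempty open subset of $\cD$ \cite{BH1,BH2}.
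\item[(F3)] A submanifold of codimension at least two has zero capacity, and is therefore almost surely not visited at positive times \cite[Sections 4.1 and 4.2]{FOT}.
\item[(F4)] The intrinsic metric $d$ of $\cD$ extends to the length metric of $\bD$, which induces the Euclidean topology \cite[Section 2]{BBK1}.
\end{enumerate}

By a \emph{symmetry} of $\cD$ we mean an isometry of $\R^n$, of either orientation, which maps $\bD$ onto itself.

\begin{definition}
Two reflected Brownian motions $X,Y$ in $\cD$ on one probability space, co-adapted or not, form a \emph{rigid pair} if there is a Borel map $\varphi:\bD\to\bD$ such that $Y_t=\varphi(X_t)$ almost surely for each $t\ge0$.
\end{definition}

The next lemma shows that the two versions of (R) agree.

\begin{lemma}\label{lem-rigid}
For every rigid pair there is a symmetry $S$ of $\cD$ such that $Y=S(X)$ almost surely. If $S$ has a fixed point in $\bD$, then the pair is not shy.
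\end{lemma}

\begin{proof}
The proof is given in Section \ref{sec-rigid}.
\end{proof}

\subsection{The invariance property}

\begin{definition}
A nonempty compact set $K\subset\bD\times\bD$ is \emph{invariant} if from each of its points there starts a coupling which almost surely remains in $K$ for all times.
\end{definition}

\begin{lemma}\label{lem-K}
If $\cD$ admits a shy coupling, then there is an invariant set which is disjoint from the diagonal.
\end{lemma}

\begin{proof}
The laws of $(X_0,Y_0,B,B')$, taken over all couplings, form a tight family. It is weakly closed, because the independence of the increments of $B$, and of those of $B'$, from the joint past survives weak limits. By (F1) the path $Z=(X,Y)$ is a continuous function of these data.

Choose $\epsilon>0$ such that the event $A=\{|X_t-Y_t|\ge\epsilon\text{ for all }t\}$ has positive probability under the given coupling. Let $v(z)$ be the supremum of $\PP(A)$ over all couplings started at $z$. Since $A$ is a closed set of paths, the supremum is attained and $v$ is upper semicontinuous. Hence $K=\{v=1\}$ is compact, and it is disjoint from the diagonal.

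Conditionally on the joint past $\mathcal F_t$, the future of any coupling is almost surely a coupling started at $Z_t$. Thus $\PP(A\mid\mathcal F_t)\le v(Z_t)$. For the given coupling, L\'evy's zero-one law yields $\sup v=1$, so $K\neq\emptyset$. For an optimal coupling started in $K$, the same inequality gives $Z_t\in K$ for all rational $t$, and so for all $t$.
\end{proof}

\subsection{Main results}

We begin with the failure of (R).

\begin{theorem}\label{thm-counter}
For every $n\ge2$ there is a domain $\cD\subset\R^n$ which satisfies Assumption \ref{ass-reg} and has the following properties:
\begin{enumerate}
\item[(i)] There are a coupling and a constant $c>0$ such that almost surely $|X_t-Y_t|\ge c$ for all $t\ge0$.
\item[(ii)] Some point of $\cD$ is fixed by every symmetry of $\cD$.
\item[(iii)] No rigid pair in $\cD$ is shy.
\end{enumerate}
For $n\ge7$ the domain can be chosen with real analytic boundary.
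\end{theorem}

\begin{proof}
Propositions \ref{prop-analytic} and \ref{prop-corners} provide domains with (i) and (ii). Property (iii) follows from (ii) and Lemma \ref{lem-rigid}.
\end{proof}

The remaining results concern smooth domains.

\begin{assumption}\label{ass-smooth}
The boundary $\partial\cD$ is of class $C^\infty$.
\end{assumption}

Let $\eta(x)$ be the distance from $x\in\bD$ to $\partial\cD$. Near the boundary $\eta$ is smooth, and so is the nearest point projection $\Pi x=x-\eta(x)\nabla\eta(x)$. For a unit speed curve $\sigma$ in $\partial\cD$ we set
\[
\kappa_\sigma(s)=D^2\eta(\sigma(s))(\dot\sigma(s),\dot\sigma(s)).
\]
The geodesics of the hypersurface $\partial\cD$ are the curves with $\ddot\sigma=-\kappa_\sigma\nu(\sigma)$.

\begin{definition}
A \emph{concave arc} is a unit speed geodesic $\sigma$ of $\partial\cD$, defined on a nonempty open interval, with $\kappa_\sigma>0$. A straight line is \emph{bitangent} if it is tangent to $\partial\cD$ at two distinct points.
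\end{definition}

\begin{theorem}\label{thm-nec}
Suppose that Assumption \ref{ass-smooth} holds and that $\cD$ admits a shy coupling. Then at least one of the following is true:
\begin{enumerate}
\item[(a)] There is a concave arc all of whose tangent lines are bitangent.
\item[(b)] There are concave arcs $\sigma_1,\sigma_2$ on a common interval such that $\sigma_1(s)\ne\sigma_2(s)$ and $\kappa_{\sigma_1}(s)=\kappa_{\sigma_2}(s)$ for all $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem-K} with Proposition \ref{prop-nec}.
\end{proof}

Let $\cP$ be the space of polynomials on $\R^n$ of degree at most $M$, where $M\ge8n+5$ is fixed. We equip it with Lebesgue measure.

\begin{theorem}\label{thm-generic}
Let $\Psi\in C^\infty(\R^n)$. For almost every $P\in\cP$, each bounded component of $\{\Psi+P>0\}$ is a smooth domain which admits no shy coupling.
\end{theorem}

\begin{proof}
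Combine Theorem \ref{thm-nec} with Proposition \ref{prop-generic}.
\end{proof}

\begin{corollary}
Every smooth bounded domain is a $C^\infty$ limit of domains which are diffeomorphic to it and admit no shy coupling.
\end{corollary}

\begin{proof}
Write the domain as $\{\Psi>0\}$, with $0$ a regular value of $\Psi$, and let $P\to0$ outside the exceptional null set.
\end{proof}

\begin{remark}
Thus (R) and (C) both hold for generic smooth domains. We do not decide (R) for all smooth domains of dimension $n\le6$, nor (C) for all domains satisfying Assumption \ref{ass-reg}.
\end{remark}

\section{Invariant manifolds}\label{sec-manifolds}

Let $O\subset\R^n$ be open, and let $f,g:O\to\R^m$ be smooth submersions. We put
\[
h(x,y)=f(x)-g(y),\qquad \cM=\{(x,y)\in O\times O:h(x,y)=0\},
\]
and we write $G_f=Df\,Df^\top$ and $G_g=Dg\,Dg^\top$ for the Gram matrices. First we determine what the conditions of \cite{AT} mean for $\cM$.

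\begin{lemma}\label{lem-gram}
The following two properties are equivalent:
\begin{enumerate}
\item[(i)] There is a smooth $J:O\times O\to\R^{n\times n}$ such that, on $\cM$, the matrix \eqref{C-def} is nonnegative definite and satisfies \eqref{cond-1} and \eqref{cond-2}, with $b=0$, for all normal vectors $u$.
\item[(ii)] For all $(x,y)\in\cM$ we have
\begin{align}\label{gram}
G_f(x)=G_g(y)\quad\text{and}\quad\Delta f(x)=\Delta g(y).
\end{align}
\end{enumerate}
In this case one can take $J(x,y)=Dg(y)^+Df(x)$.
\end{lemma}

\begin{proof}
The normals are $u=(Df^\top\xi,-Dg^\top\xi)$ with $\xi\in\R^m$. So \eqref{cond-1} means that $J\,Df^\top=Dg^\top$ and $J^\top Dg^\top=Df^\top$, and these identities imply $G_f=G_g$. Conversely, if $G_f=G_g$, then $J=Dg^+Df=Dg^\top G_g^{-1}Df$ satisfies both. Moreover, $JJ^\top$ is then an orthogonal projection, so that $C\ge0$.

Assume \eqref{cond-1}. Then the columns of $CC^+$ are tangent to $\cM$. We differentiate $\la\nabla h_i,C^j\ra=0$ along $(CC^+)^j$ and sum over $j$. This gives
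\[
-\sum_j\la\nabla h_i,DC^j(CC^+)^j\ra=\Tr(C\,D^2h_i)=\Delta f_i(x)-\Delta g_i(y).
\]
As both $\nabla h_i$ and $-\nabla h_i$ are normals, \eqref{cond-2} is equivalent to the equality of the Laplacians.
\end{proof}

Next we include the reflection.

\begin{proposition}\label{prop-inv}
Let $\cD$ be a bounded component of $\{\Psi>0\}$, where $0$ is a regular value of $\Psi\in C^\infty(\R^n)$. Suppose that
\begin{enumerate}
\item condition \eqref{gram} holds on $\cM$;
\item $\Psi=\psi\circ f=\psi\circ g$ on $O$ for some $\psi\in C^\infty(\R^m)$;
\item $\R^n\setminus O$ is a finite union of submanifolds of codimension at least two.
\end{enumerate}
Then from each point of $\cM\cap(\bD\times\bD)$ there starts a coupling which almost surely remains in $\cM$.
\end{proposition}

\begin{proof}
\emph{Step 1.} The matrices $E_f=G_f^{-1/2}Df$ and $E_g=G_g^{-1/2}Dg$ have orthonormal rows. We set $J(x,y)=E_g(y)^\top E_f(x)$. On $\cM$ this is the matrix of Lemma \ref{lem-gram}, and $JJ^\top=E_g^\top E_g$ is an orthogonal projection on all of $O\times O$. Let $B,W$ be independent Brownian motions, and consider \eqref{SDE} with
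\[
dB'_t=J(X_t,Y_t)\,dB_t+(I-JJ^\top)(X_t,Y_t)\,dW_t.
\]
This is a normally reflected equation in $\cD\times\cD$, whose coefficients are smooth on $O\times O$. By (F1) and localization it has a solution up to the limit $\tau$ of the exit times from an exhausting sequence of compact subsets of $O\times O$.

By L\'evy's characterization, $B'$ is a Brownian motion up to $\tau$, and we continue it by the increments of $W$. Then $X$ and $Y$ are reflected Brownian motions defined for all times. By (F3) they never leave $O$. Hence $\tau=\infty$.

\emph{Step 2.} We stop the pair when it leaves a compact subset of $O\times O$, and let $c$ denote constants which depend on this subset. Since $h$ is a submersion, every smooth function which vanishes on $\cM$ is bounded there by $c|h|$. By \eqref{gram} this applies to $G_f-G_g$, to $G_f^{1/2}-G_g^{1/2}$ and to $\Delta f-\Delta g$. It\^o's formula gives
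\begin{align*}
dh(X,Y)&=\big(G_f^{1/2}(X)-G_g^{1/2}(Y)\big)E_f(X)\,dB+\tfrac12\big(\Delta f(X)-\Delta g(Y)\big)dt\\
&\quad+\frac{G_f(X)\nabla\psi(f(X))}{|\nabla\Psi(X)|}\,dL^X-\frac{G_g(Y)\nabla\psi(g(Y))}{|\nabla\Psi(Y)|}\,dL^Y.
\end{align*}
If $x\in\partial\cD$ and $y\in\bD$, then $\psi(f(x))=0\le\psi(g(y))$. So Taylor's formula yields $\la h,\nabla\psi(f(x))\ra\le c|h|^2$. In the same way, $-\la h,\nabla\psi(g(y))\ra\le c|h|^2$ if $y\in\partial\cD$ and $x\in\bD$.

\emph{Step 3.} Let $V=\la G_f(X)^{-1}h(X,Y),h(X,Y)\ra$, which is comparable to $|h|^2$. The coefficients of $dB$ and $dt$ in $dh$ are $O(|h|)$. Hence the $dt$ terms in $dV$ are $O(|h|^2)$, and so is the boundary term which comes from $G_f(X)^{-1}$. The two other boundary terms are bounded above by the inequalities of Step 2, because $G_f^{-1}G_g=I+O(|h|)$. Up to a martingale differential, we therefore have
\[
dV\le cV\,(dt+dL^X+dL^Y).
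\]
So $\exp(-c(t+L_t^X+L_t^Y))V_t$ is a nonnegative local supermartingale which starts at $0$. It vanishes identically. Removing the localization finishes the proof.
\end{proof}

\section{The counterexamples}\label{sec-examples}

\subsection{Domains with real analytic boundary}

Let $n\ge7$, and write $x=(a,b,\zeta,w)\in\R^3\times\R^3\times\R\times\R^{n-7}$. We define
\[
r=|a|^2+|b|^2,\qquad F=r^2-8|a\times b|^2,\qquad H=F^2+F\zeta+\zeta^2.
\]
The quartic $F$ defines Cartan's isoparametric family in the sphere $S^5$; see \cite{Cartan,Munzner}. We check the properties that we need.

\begin{lemma}\label{lem-F}
We have
\[
|\nabla r|^2=4r,\quad\la\nabla r,\nabla F\ra=8F,\quad|\nabla F|^2=16r^3,\quad\Delta r=12,\quad\Delta F=0.
\]
Moreover $|F|\le r^2$. The sets $\Sigma_\pm=\{(a,b):r=1,\ F=\pm1\}$ are three-dimensional submanifolds of $S^5$, and they are not homeomorphic.
\end{lemma}

\begin{proof}
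Let $q=|a\times b|^2=|a|^2|b|^2-\la a,b\ra^2$. Then $\nabla_aq=2(|b|^2a-\la a,b\ra b)$, and similarly for $b$. Hence $|\nabla q|^2=4rq$ and $\Delta q=4r$, while $\la\nabla r,\nabla q\ra=8q$ by homogeneity. Together with $\Delta r^2=32r$, this gives the identities.

Next, we have
\[
r^2-F=8|a\times b|^2,\qquad r^2+F=2(|a|^2-|b|^2)^2+8\la a,b\ra^2.
\]
So $\Sigma_+$ is doubly covered by $S^1\times S^2$ through $(s,v)\mapsto(v\cos s,v\sin s)$, and its fundamental group is infinite. The set $\Sigma_-$ consists of the orthogonal pairs of vectors of length $2^{-1/2}$. It is a copy of $SO(3)$, whose fundamental group is finite.
\end{proof}

In particular, $F$ changes sign, and so has a zero, on every sphere of $\R^6$ centered at the origin.

By Sard's theorem we can choose a regular value $\epsilon\in(0,1/24)$ of $\exp(-|x|^2)H$. We put
\[
\Psi=\exp(-|x|^2)H-\epsilon,\qquad o=(0,0,1,0),
\]
and let $\cD$ be the component of $\{\Psi>0\}$ which contains $o$. This is a bounded domain with real analytic boundary.

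\begin{proposition}\label{prop-analytic}
The domain $\cD$ has properties (i) and (ii) of Theorem \ref{thm-counter}.
\end{proposition}

\begin{proof}
\emph{Step 1.} The path with $a=(\sin s,0,0)$, $b=0$, $\zeta=\cos s$, $w=0$, for $s\in[0,\pi]$, joins $o$ to $-o$ in the unit sphere. Along it we have $H\ge\frac12(\sin^8s+\cos^2s)\ge\frac18$, and so $\Psi>0$. Hence $-o\in\cD$.

\emph{Step 2.} Let $O=\{|F|<r^2\}$ and
\[
f=(r,F,\zeta,w),\qquad g=(r,-F,-\zeta,w).
\]
By Lemma \ref{lem-F} we have $\Delta f=\Delta g=(12,0,\dots,0)$, as well as $G_f=G\circ f$ and $G_g=G\circ g$, where
\[
G(z)=\begin{pmatrix}4z_1&8z_2&0\\8z_2&16z_1^3&0\\0&0&I\end{pmatrix}.
\]
The determinant is $64(z_1^4-z_2^2)$. Thus $f$ and $g$ are submersions on $O$, and \eqref{gram} holds on $\cM$. Since $H$ is unchanged when $F$ and $\zeta$ both change sign, hypothesis (2) of Proposition \ref{prop-inv} holds. The complement of $O$ is the product of $\R^{n-6}$ with the cone over $\Sigma_+\cup\Sigma_-$, which gives hypothesis (3).

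Choose a small $(a,b)\ne0$ with $F(a,b)=0$. By Step 1, the points $(a,b,1,0)$ and $(a,b,-1,0)$ form a pair in $\cM\cap(\cD\times\cD)$. Proposition \ref{prop-inv} provides a coupling with
\begin{align}\label{opposite}
F(Y_t)=-F(X_t),\qquad\zeta(Y_t)=-\zeta(X_t),\qquad t\ge0.
\end{align}
On $\bD$ we have $F^2+\zeta^2\ge\frac23H\ge\frac23\epsilon$, and the map $(F,\zeta)$ is Lipschitz on bounded sets. This proves (i).

\emph{Step 3.} The map $(a,b,\zeta,w)\mapsto(-a,-b,\zeta,-w)$ preserves $\Psi$ and $o$, and therefore $\cD$. Taking expectations in \eqref{opposite} and letting $t\to\infty$, we obtain $\int_\cD\zeta\,dx=0$ from (F2). So the centroid of $\cD$ is the origin, and every symmetry $S$ is a linear orthogonal map. On $\partial\cD$ we have $H=\epsilon\exp(|x|^2)$. Hence the polynomial $H\circ S-H$ vanishes on $\partial\cD$.

\emph{Step 4.} We claim that no nonzero polynomial vanishes on $\partial\cD$. Outside a closed subset of dimension at most $n-2$, the zero set of such a polynomial would be a smooth hypersurface. It would therefore coincide with $\partial\cD$ in some ball centered on $\partial\cD$. So a nonempty open subset $U$ of $\partial\cD$ would be semialgebraic.

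The image of $U$ under $x\mapsto(|x|^2,H(x))$ is then a semialgebraic subset of the graph of $\epsilon\exp$. It is finite, because the exponential function is transcendental. Thus a component of $U$ is an open piece of a sphere centered at the origin, and $H$ is a positive constant on it. By analyticity $H$ is constant on the whole sphere. But $H$ has a zero on every such sphere, and the claim follows.

\emph{Step 5.} We now know that $H\circ S=H$. The homogeneous parts of degrees $2$ and $5$ show that $(F,\zeta)\circ S=\pm(F,\zeta)$. The maximum and minimum sets of $F$ on the unit sphere of $\R^n$ are $\Sigma_+\times\{0\}$ and $\Sigma_-\times\{0\}$. If the sign were negative, $S$ would exchange them, contrary to Lemma \ref{lem-F}. Hence $\zeta\circ S=\zeta$, which means that $So=o$. This proves (ii).
\end{proof}

\subsection{Domains with convex corners}

Here the polynomial map $f$ is replaced by a folding. Let $\cD_0$ be the rectangle $(-4,4)\times(-2,2)$ with the closed unit discs centered at $(2,0)$ and $(-2,0)$ removed.

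\begin{proposition}\label{prop-corners}
For every $n\ge2$, the domain $\cD_0\times(-1,1)^{n-2}$ satisfies Assumption \ref{ass-reg} and has properties (i) and (ii) of Theorem \ref{thm-counter}.
\end{proposition}

\begin{proof}
The boundary is piecewise smooth, and its faces meet in convex right angles, so Assumption \ref{ass-reg} holds. The centroid $0$ lies in the domain, which gives (ii). For (i) we may take $n=2$, since the other coordinates can be coupled in any way. Consider
\[
K=\{(x,y)\in\bD_0\times\bD_0:|x_1|+|y_1|=4,\ x_2+y_2=0\}.
\]
This compact set misses the diagonal, because $(\pm2,0)\notin\bD_0$.

Start at a point $(x,y)\in K$ with $x_1=0$. Let $X$ be a reflected Brownian motion driven by $B$, and put
\[
Y_t=\big(\sgn(y_1)(4-|X^1_t|),\,-X^2_t\big)
\]
until $|X^1|$ reaches $4$. By Tanaka's formula, the martingale part of $Y$ is the Brownian motion $(-\sgn(y_1)\int\sgn(X^1)\,dB^1,-B^2)$. The local time of $X^1$ at $0$ pushes $Y$ inward from the side $|Y^1|=4$. Each half of $\cD_0$ is mapped isometrically onto the half containing $y$, so the pushes on $X$ at the circles and the horizontal sides become inward normal pushes on $Y$. Hence the pair solves \eqref{SDE} during this stage, and it stays in $K$.

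At the end of the stage we have $Y^1=0$. We exchange the roles of $X$ and $Y$ and repeat. Each stage changes $|X^1|$ by $4$, so the continuity of reflected Brownian paths prevents the stages from accumulating in finite time. We obtain a coupling which remains in $K$.
\end{proof}

\section{The necessity proof}\label{sec-nec}

In this section Assumption \ref{ass-smooth} holds, and $K$ is an invariant set disjoint from the diagonal. The transposed set $\{(y,x):(x,y)\in K\}$ has the same properties, so each statement remains true when the roles of $x$ and $y$ are exchanged.

\subsection{The first order condition}

For a normal vector $(u,v)$, condition \eqref{cond-1} gives $u=-J^\top v$, and hence $|u|\le|v|$. The next lemma is a version of this inequality which needs no knowledge of $J$ and allows $y$ to be a boundary point.

\begin{lemma}\label{lem-normal}
Let $(x,y)\in K$ with $x\in\cD$. Let $u\in\R^n$ and $c>0$ be such that
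\[
\la u,x'-x\ra\le d(y,y')+c|x'-x|^2
\]
for all $(x',y')\in K$ with $x'$ near $x$. Then $|u|\le1$.
\end{lemma}

\begin{proof}
Insert a coupling which starts at $(x,y)$ and remains in $K$, divide by $\sqrt t$, and let $t\to0$. By Lemma \ref{lem-small}, a standard Gaussian vector $N$ satisfies $\PP(\la u,N\ra>s)\le\PP(|N|>s)$ for all $s>0$. If $u\neq0$, the logarithms of the two sides are asymptotic to $-s^2/(2|u|^2)$ and $-s^2/2$ as $s\to\infty$. Hence $|u|\le1$.
\end{proof}

As in \cite{AT}, the condition on normals integrates to a deterministic property of the set. It can be read as a rule for a pursuit game. The connection between shy couplings and pursuit is due to \cite{BBC,BBK1}.

\begin{proposition}\label{prop-lip}
For all $(x_0,y_0)\in K$ and $p\in\bD$ there is a point $y'$ such that $(p,y')\in K$ and $d(y_0,y')\le d(x_0,p)$.
\end{proposition}

\begin{proof}
By (F2) the first projection of $K$ is all of $\bD$. So
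\[
v(x)=\min\{d(y_0,y):(x,y)\in K\}
\]
is finite and lower semicontinuous on $\bD$. Let $u$ be a proximal subgradient of $v$ at $x\in\cD$, and let $y$ attain $v(x)$. For $(x',y')\in K$ with $x'$ near $x$ we have
\[
\la u,x'-x\ra-c|x'-x|^2\le v(x')-v(x)\le d(y,y').
\]
Hence $|u|\le1$ by Lemma \ref{lem-normal}. A lower semicontinuous function whose proximal subgradients have norm at most $1$ is locally $1$-Lipschitz \cite[Chap.~1, Thm.~7.3]{CLSW}. Thus $v$ is $1$-Lipschitz on $(\cD,d)$.

A sample path of a coupling in $K$ provides points $(x_k,y_k)\in K$ with $x_k\in\cD$ which converge to $(x_0,y_0)$. For $p\in\cD$ we get $v(p)\le d(y_0,y_k)+d(x_k,p)$, and so $v(p)\le d(x_0,p)$. Lower semicontinuity extends this to $p\in\bD$.
\end{proof}

Let $\delta=\min_Kd>0$. We call a $1$-Lipschitz map $\gamma:\R\to(\bD,d)$ a \emph{chase} if $(\gamma(s),\gamma(s+\delta))\in K$ for all $s$. By the definition of $\delta$, a chase is a unit speed shortest path on each interval of length $\delta$.

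\begin{lemma}\label{lem-chase}
Let $(x,y)\in K$ with $d(x,y)=\delta$. Every unit speed shortest path $\gamma:[0,\delta]\to\bD$ from $x$ to $y$ extends to a chase.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop-lip} successively to the points $\gamma(j\delta/k)$, $j=1,\dots,k$, and let $k\to\infty$. The Arzel\`a--Ascoli theorem yields a $1$-Lipschitz path $\beta$ from $y$ such that $(\gamma(s),\beta(s))\in K$ for $s\in[0,\delta]$. We set $\gamma(\delta+s)=\beta(s)$ and repeat. For negative times we exchange the roles of $x$ and $y$.
\end{proof}

\subsection{The curvature condition}

We set $\omega=\frac13(2\eta)^{3/2}$. The next proof rests on the following observation. A path which starts at $y$ and has to wrap around a boundary of curvature $\kappa$ is longer than the corresponding path from $\Pi y$ by about $\sqrt\kappa\,\omega(y)$.

\begin{proposition}\label{prop-curv}
Let $\gamma$ be a chase which is a concave arc near $s=\delta$. Suppose that its tangent line at $s=\delta$ is not bitangent. Then $\gamma(0)\in\partial\cD$. If $\gamma$ lies in $\partial\cD$ near $s=0$, then $\kappa_\gamma(0)\ge\kappa_\gamma(\delta)$.
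\end{proposition}

\begin{proof}
Put $x_0=\gamma(0)$, $y_0=\gamma(\delta)$ and $\kappa_0=\kappa_\gamma(\delta)$. If the statement fails, we are in one of two cases:
\begin{enumerate}
\item[(A)] $x_0\in\cD$. Then we set $k=0$.
\item[(B)] $\gamma$ lies in $\partial\cD$ near $0$, and $\kappa_\gamma(0)<k$ for some $k\in(0,\kappa_0)$.
\end{enumerate}
Let $d_\partial$ be the Riemannian distance of $\partial\cD$. We fix $\rho\in(0,\delta/2)$, smaller than the injectivity radius of $\partial\cD$, such that $\gamma|_{[\delta-\rho,\delta]}$ is part of the concave arc. We also require that $\gamma|_{[0,\rho]}$ lies in $\cD$ in case (A), and that it lies in $\partial\cD$ with $\kappa_\gamma<k$ in case (B).

Let $p=\gamma(\rho)$. For each $(x,y)\in K$ we use Proposition \ref{prop-lip} to choose $y'$ with
\begin{align}\label{response}
(p,y')\in K,\qquad d(y,y')\le d(x,p),
\end{align}
and we let $\beta$ be a unit speed shortest path from $y$ to $y'$. The limits in Steps 1 and 2 are taken as $(x,y)\to(x_0,y_0)$ in $K$.

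\emph{Step 1.} Let $\ell$ be the first time at which $\beta$ meets $\partial\cD$, or the length of $\beta$ if there is no such time. We claim that the length of $\beta$ tends to $\rho$, that $\dot\beta(0)\to\dot\gamma(\delta)$, and that $\ell\to0$.

It suffices to consider a sequence along which $\beta$ converges to a path $\beta_0$ from $y_0$ to some $y_0'$. By \eqref{response}, its length is at most $\rho$, and $(p,y_0')\in K$. Hence $d(p,y_0')\ge\delta$. So $\beta_0$ has length $\rho$, and $\gamma|_{[\rho,\delta]}$ followed by $\beta_0$ is a shortest path of length $\delta$. By Lemma \ref{lem-chase} this path extends to a chase. By Lemma \ref{lem-geo}(1) we have $\dot\beta_0(0)=\dot\gamma(\delta)$, and $\beta\to\beta_0$ in $C^1([0,\rho/2])$.

By Lemma \ref{lem-geo}(2), the new chase either follows the boundary for some time after $y_0$, or leaves it at $y_0$ along the tangent line. In the second case it runs straight until it meets $\partial\cD$ again. That contact is tangential, so the line is bitangent, contrary to our hypothesis. Hence $\beta_0$ begins with a concave arc. As $\beta$ is straight on $[0,\ell]$, it follows that $\ell\to0$.

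\emph{Step 2.} We show that
\begin{align}\label{loss}
d(\Pi y,y')\le d(y,y')-(\sqrt{\kappa_0}+o(1))\,\omega(y).
\end{align}
This is trivial for $y\in\partial\cD$, so let $y\in\cD$. Put $\theta=\eta\circ\beta$. By Step 1 the contact at $\ell$ occurs at an interior parameter, so $\theta(\ell)=\dot\theta(\ell)=0$. Step 1 also gives $\ddot\theta=\kappa_0+o(1)$ uniformly on $[0,\ell]$. Consequently,
\[
\theta(s)=\tfrac12(\kappa_0+o(1))(\ell-s)^2,\qquad\dot\theta(s)=-(\kappa_0+o(1))(\ell-s).
\]
The projected path $\Pi\beta$ has velocity $\dot\beta-\dot\theta\nabla\eta-\theta\,D^2\eta\,\dot\beta$. Since $D^2\eta\,\nabla\eta=0$, its squared speed on $[0,\ell]$ is
\[
1-\dot\theta^2-2\theta\ddot\theta+O(\theta^2)=1-(2\kappa_0^2+o(1))(\ell-s)^2.
\]
So it joins $\Pi y$ to $\beta(\ell)$ with length $\ell-(\kappa_0^2+o(1))\ell^3/3$. As $2\eta(y)=(\kappa_0+o(1))\ell^2$, we obtain \eqref{loss}.

\emph{Step 3.} For $x$ near $x_0$, let $\phi_1(x)=|x-p|$ in case (A), and $\phi_1(x)=d_\partial(\Pi x,p)$ in case (B). We claim that
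\begin{align}\label{gain}
d(x,p)\le\phi_1(x)+\sqrt k\,\omega(x).
\end{align}
In case (A) this is clear. In case (B), let $\sigma$ be the unit speed minimizing geodesic of $\partial\cD$ from $\Pi x$ to $p$. Define $l\ge0$ by $kl^2=2\eta(x)$, and put $\vartheta(s)=\frac k2(l-s)_+^2$. The path $\sigma+\vartheta\,\nu(\sigma)$ joins $x$ to $p$ in $\bD$. For $x$ near $x_0$, the function $\kappa_\sigma$ stays below a constant smaller than $k$. So the squared speed of this path is
\[
1+2\vartheta\kappa_\sigma+O(\vartheta^2)+\dot\vartheta^2\le1+2k\vartheta+\dot\vartheta^2=1+2k^2(l-s)_+^2.
\]
Its length is at most $\phi_1(x)+k^2l^3/3$, which proves \eqref{gain}.

\emph{Step 4.} For $y$ near $y_0$ we have
\[
d(p,\Pi y)\le\phi_2(y):=\delta-2\rho+d_\partial(\gamma(\delta-\rho),\Pi y).
\]
The functions $\phi_1$ and $\phi_2$ are smooth near $x_0$ and $y_0$, and $\phi_1(x_0)+\phi_2(y_0)=\delta$. Near the boundary they depend only on the projection $\Pi$. Using cutoffs, we can therefore extend them to smooth functions on $\bD$ with vanishing normal derivative.

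Fix $k'\in(k,\kappa_0)$. We combine $\delta\le d(p,y')\le d(p,\Pi y)+d(\Pi y,y')$ with \eqref{response}, \eqref{loss} and \eqref{gain}. This shows that
\begin{align}\label{test}
\sqrt{k'}\,\omega(y)-\sqrt k\,\omega(x)\le\phi_1(x)+\phi_2(y)-\delta+c\big(|x-x_0|^2+|y-y_0|^2\big)
\end{align}
holds with $c=0$ on a neighborhood of $(x_0,y_0)$ in $K$. For large $c$ it holds on all of $K$.

\emph{Step 5.} Insert in \eqref{test} a coupling which starts at $(x_0,y_0)$ and remains in $K$, and take expectations. The right-hand side is $O(t)$, by It\^o's formula and Lemma \ref{lem-small}. By the same lemma, the left-hand side is asymptotic to a positive multiple of $(\sqrt{k'}-\sqrt k)\,t^{3/4}$. This is a contradiction for small $t$.
\end{proof}

\begin{proposition}\label{prop-nec}
One of the alternatives (a) and (b) of Theorem \ref{thm-nec} holds.
\end{proposition}

\begin{proof}
Suppose that (a) fails. Then on every concave arc, the parameters at which the tangent line is not bitangent are dense. By Lemma \ref{lem-chase} there is a chase $\gamma$. By Lemma \ref{lem-geo}(3), the curve $\sigma_2=\gamma(\cdot+\delta)$ is a concave arc on some interval $I$.

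The first part of Proposition \ref{prop-curv}, applied to time shifts of $\gamma$, gives $\gamma(s)\in\partial\cD$ for a dense set of $s\in I$, and hence for all $s\in I$. So $\sigma_1=\gamma|_I$ is a geodesic of $\partial\cD$. The second part and continuity give $\kappa_{\sigma_1}\ge\kappa_{\sigma_2}>0$ on $I$. In particular $\sigma_1$ is a concave arc.

Finally, $s\mapsto\gamma(-s)$ is a chase for the transposed set, and for this chase the roles of the two arcs are exchanged. Hence $\kappa_{\sigma_2}\ge\kappa_{\sigma_1}$. Since $d(\sigma_1(s),\sigma_2(s))=\delta>0$, we have (b).
\end{proof}

\section{The genericity proof}\label{sec-generic}

We write $\Psi_P=\Psi+P$ for $P\in\cP$.

\begin{proposition}\label{prop-generic}
For almost every $P\in\cP$, the number $0$ is a regular value of $\Psi_P$, and no bounded component of $\{\Psi_P>0\}$ satisfies (a) or (b) of Theorem \ref{thm-nec}.
\end{proposition}

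\begin{proof}
We use the following dimension count. Let $\Gamma$ be a smooth map from an open subset of $\cP\times\R^k$ to $\R^{k+1}$ whose derivative with respect to $P$ is surjective. Then $\Gamma^{-1}(0)$ is a manifold of dimension $\dim\cP-1$, and its projection to $\cP$ is a null set. So $\Gamma(P,\cdot)$ has no zero for almost every $P$.

Surjectivity will come from interpolation. Let $p\ne q$ and $j\le4n+2$. Then $\cP$ contains a polynomial with vanishing $j$-jet at $p$ and any prescribed $j$-jet at $q$. Indeed, one can take $A^{j+1}R$, where $A$ is affine with $A(p)=0\neq A(q)$, and $R$ is a suitable polynomial of degree at most $j$.

\emph{Step 1.} The count with $\Gamma=(\Psi_P(q),\nabla\Psi_P(q))$ and $k=n$ shows that $0$ is a regular value for almost every $P$. Next take $k=2n$ and
\[
\Gamma=\big(D^j\Psi_P(q)(e,\dots,e)\big)_{0\le j\le2n},\qquad q\in\R^n,\ e\in\R^n\setminus\{0\}.
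\]
It follows that, for almost every $P$, the restriction of $\Psi_P$ to any line has only zeros of finite order. We discard the two exceptional null sets.

\emph{Step 2.} For $e\ne0$ and $\nabla\Psi_P(p)\ne0$, let $\sigma=\sigma_{p,e}$ be the local solution of
\[
\ddot\sigma=-\kappa_{p,e}\frac{\nabla\Psi_P(\sigma)}{|\nabla\Psi_P(\sigma)|},\qquad\kappa_{p,e}=\frac{D^2\Psi_P(\sigma)(\dot\sigma,\dot\sigma)}{|\nabla\Psi_P(\sigma)|},
\]
with $\sigma(0)=p$ and $\dot\sigma(0)=e$. Up to a shift of the parameter, every concave arc is of this form, with $\kappa_\sigma=\kappa_{p,e}$. By induction, for $j\ge1$ the vector $\sigma^{(j)}(0)$ is a smooth function of $e$ and of the $j$-jet of $\Psi_P$ at $p$. Moreover,
\begin{align}\label{triangular}
\kappa_{p,e}^{(j)}(0)=\frac{D^{j+2}\Psi_P(p)(e,\dots,e)}{|\nabla\Psi_P(p)|}+R_j,\qquad j\ge0,
\end{align}
where $R_j$ depends only on $e$ and the $(j+1)$-jet at $p$.

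Alternative (b) gives a zero of
\[
\Gamma=\big(\kappa_{p,e}^{(j)}(0)-\kappa_{q,e'}^{(j)}(0)\big)_{0\le j\le4n},\qquad(p,e,q,e')\in\R^{4n},\ p\ne q.
\]
We keep the $(4n+2)$-jet at $p$ fixed and vary the derivatives of orders $2,\dots,4n+2$ at $q$. The triangular form \eqref{triangular} shows that the derivative of $\Gamma$ with respect to $P$ is surjective. So (b) fails for almost every $P$.

\emph{Step 3.} Suppose that $\sigma:I\to\partial\cD$ is as in (a), and let $\chi(s,l)=\Psi_P(\sigma(s)+l\dot\sigma(s))$. For each $s\in I$ there is some $l\ne0$ with $\chi=\partial_l\chi=0$ at $(s,l)$. By Step 1, this point lies in one of the sets
\[
\{l\ne0,\ \partial_l^{j-1}\chi=0,\ \partial_l^j\chi\ne0\},\qquad j\ge2.
\]
By the implicit function theorem, these sets are covered by countably many graphs of nonvanishing smooth functions $\lambda$ over compact intervals. The closed sets $\{s:\chi=\partial_l\chi=0\text{ at }(s,\lambda(s))\}$ cover $I$. By Baire's theorem one of them has an interior point, which we take to be $s=0$. With the corresponding $\lambda$, put
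\[
\Theta(s,l)=\sigma(s)+(\lambda(s)+l)\dot\sigma(s).
\]
Then the $4n+2$ numbers
\begin{align}\label{fan}
\partial_s^j\partial_l^i(\Psi_P\circ\Theta)(0,0),\qquad0\le j\le2n,\quad0\le i\le1,
\end{align}
vanish. They are unchanged if $\lambda$ is replaced by its Taylor polynomial of degree $2n$.

\emph{Step 4.} We regard \eqref{fan}, with $\sigma=\sigma_{p,e}$, as a map $\Gamma$ of $P$ and of $(p,e,\lambda)\in\R^{4n+1}$. Its domain is the open set on which $\nabla\Psi_P(p)\ne0$, $\lambda(0)\ne0$, and the vectors $e$ and $\ddot\sigma(0)$ are linearly independent. The zero found in Step 3 lies in this set.

On this set $\Theta$ is an immersion at $(0,0)$, and $q=\Theta(0,0)$ differs from $p$. We vary $P$ while keeping its $(2n+1)$-jet at $p$ fixed. The derivatives of $\Theta$ which enter \eqref{fan} do not change, so $\Gamma$ becomes a linear function of the $(2n+1)$-jet of $\Psi_P$ at $q$. This linear function is surjective, because every jet on an immersed surface is the restriction of a jet on $\R^n$. So (a) fails for almost every $P$.
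\end{proof}

\section{Proof of Lemma \ref{lem-rigid}}\label{sec-rigid}

The argument is close to Arendt's theorem \cite{Arendt} on order isomorphisms which intertwine heat semigroups.

\begin{proof}[Proof of Lemma \ref{lem-rigid}]
\emph{Step 1.} Write $Uu=u\circ\varphi$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\cD)$. For bounded Borel functions $u,v$ we have
\[
\E[u(Y_s)v(Y_{s+t})]=\E[Uu(X_s)\,Uv(X_{s+t})].
\]
Letting $s\to\infty$ and using (F2), we get $(u,P_tv)=(Uu,P_tUv)$ for all $t\ge0$. So $\varphi$ preserves Lebesgue measure, $U$ is an isometry of $L^2(\cD)$, and $U^*P_tU=P_t$. It follows that
\[
\|P_tUu-UP_tu\|^2=(u,P_{2t}u)-2\|P_tu\|^2+\|P_tu\|^2=0.
\]
Thus $U$ maps each Neumann eigenspace into itself, and onto itself since the dimension is finite. Hence $U$ is unitary, maps $H^1(\cD)\cap L^\infty$ onto itself, and preserves the Dirichlet integral.

\emph{Step 2.} For $u,v\in H^1(\cD)\cap L^\infty$ we have
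\[
2\int v|\nabla u|^2=2\int\la\nabla u,\nabla(uv)\ra-\int\la\nabla u^2,\nabla v\ra.
\]
Since $U$ is multiplicative, this gives $\int Uv\,|\nabla Uu|^2=\int v|\nabla u|^2$. Take $u(x)=\la e,x\ra$ with $|e|=1$. The right-hand side becomes $\int v=\int Uv$. Therefore $|\nabla\la e,\varphi\ra|=1$ almost everywhere.

\emph{Step 3.} It follows that $\varphi$ agrees almost everywhere with a locally $1$-Lipschitz map $\cD\to\bD$. By (F4), this map extends to a $1$-Lipschitz map $S$ of $(\bD,d)$ into itself. Its image is compact and has full measure, so it is all of $\bD$. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry \cite[Thm.~1.6.15]{BBI}. By invariance of domain $S(\cD)\subset\cD$, and on $\cD$ the metric $d$ is locally Euclidean. Since $\cD$ is connected, $S$ is the restriction of an isometry of $\R^n$.

For $t>0$ the variable $X_t$ has a density, so $Y_t=S(X_t)$ almost surely. By continuity this holds for all $t\ge0$ simultaneously. If $So=o$ for some $o\in\bD$, then $|X_t-Y_t|\le2|X_t-o|$, and the infimum of the right-hand side is almost surely $0$ by (F2).
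\end{proof}

\appendix

\section{Shortest paths and small times in smooth domains}\label{app-geo}

Here Assumption \ref{ass-smooth} holds. Let $\gamma$ be a unit speed, locally shortest path in $(\bD,d)$. We use the following regularity theorem for geodesics with an obstacle \cite{ABB,MS}. The path is of class $C^{1,1}$, and $\ddot\gamma=0$ while it is in $\cD$. For almost every $s$ with $\gamma(s)\in\partial\cD$ we have $\ddot\gamma=-\kappa_\gamma\nu(\gamma)$, where $\kappa_\gamma=D^2\eta(\gamma)(\dot\gamma,\dot\gamma)\ge0$.

\begin{lemma}\label{lem-geo}
Every such path has the following properties:
\begin{enumerate}
\item $|\ddot\gamma|$ is bounded by a constant which depends only on $\cD$. A contact with $\partial\cD$ at an interior parameter is tangential. On an interval of contact, $\gamma$ is a geodesic of $\partial\cD$.
\item If $\gamma(s_0)\in\partial\cD$ and $\kappa_\gamma(s_0)>0$, then the contact times near $s_0$ form an interval, possibly a single point.
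\item If $\gamma$ is defined on $\R$, then it is a concave arc on some interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the regularity theorem. For (2), consider an excursion into $\cD$ between two contact times near $s_0$. On it, $\eta\circ\gamma$ would be positive and convex and would vanish at both ends, which is impossible.

For (3), note that $\gamma$ is bounded and hence is not a straight line. So the contact times with $\kappa_\gamma>0$ form a set of positive measure. Apply (2) at a point of this set which is not isolated.
\end{proof}

\begin{lemma}\label{lem-small}
Let $X$ be a reflected Brownian motion started at $x\in\bD$, and let $N$ be a standard Gaussian vector in $\R^n$. As $t\to0$, the following hold:
\begin{enumerate}
\item $\E|X_t-x|^2=O(t)$, and $d(x,X_t)/\sqrt t\to|N|$ in law.
\item If $x\in\cD$, then $(X_t-x)/\sqrt t\to N$ in law.
\item If $x\in\partial\cD$, then $t^{-3/4}\,\E[\eta(X_t)^{3/2}]\to\E[|N_1|^{3/2}]$.
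\end{enumerate}
\end{lemma}

\begin{proof}
Apply It\^o's formula to a cutoff function with vanishing normal derivative. This shows that $X$ leaves a fixed neighborhood of $x$ before time $t$ with probability $O(t)$. So we may stop the process when it leaves this neighborhood. For $x\in\cD$ all claims are then clear.

Let $x\in\partial\cD$. The semimartingale $\Pi X$ has bounded drift and no boundary term. The process $\eta(X)$ is the one-dimensional Skorokhod reflection of $\int\la\nabla\eta(X),dB\ra$ plus a bounded drift. Hence, up to errors which are $o(\sqrt t)$ in $L^2$, the vector $\Pi X_t-x$ is the tangential part of $B_t$, and $\eta(X_t)$ is the reflection of $\la\nu(x),B\ra$ at time $t$. These two variables are independent, and the second has the law of $\sqrt t\,|N_1|$. The claims follow, since $X=\Pi X+\eta(X)\nu(\Pi X)$ and $d(x,x')/|x-x'|\to1$ as $x'\to x$.
\end{proof}

\section{Contractible domains with irregular boundary}\label{app-wild}

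In an arbitrary bounded domain, reflected Brownian motion is defined through the Dirichlet integral on $H^1(\cD)$; see \cite{Chen}. A symmetry $S$ preserves this form. So $X$ and $S(X)$ are reflected Brownian motions for the same filtration. The following consequence of a construction of Conner and Floyd \cite{CF} shows that (C) needs some hypothesis on the boundary.

\begin{proposition}
There is a bounded domain $\cD\subset\R^{96}$, diffeomorphic to an open ball, with a symmetry $S$ such that $|Sx-x|\ge\frac12$ for all $x\in\bD$.
\end{proposition}

\begin{proof}
By Kister's version \cite{Kister} of that construction, there is a smooth map $T:\R^8\to\R^8$ without fixed points such that $T^6=\mathrm{id}$. Let $j(z)=(z,Tz,\dots,T^5z)\in\R^{48}$. Then $j\circ T=A\circ j$, where $A$ is the cyclic shift of the six blocks, and $Aj(z)\ne j(z)$ for all $z$. Put
\[
u=\frac{j-Aj}{|j-Aj|},\qquad v=\frac{j}{\sqrt{1+|j|^2}},\qquad S=A\oplus A.
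\]
The unit vector $u$ is orthogonal to $\ker(I-A)$, and $A^6=I$. Hence $|Au-u|\ge1$. The map $v$ is a proper embedding into the open unit ball. So $(u,v)$ embeds $\R^8$ as a closed $S$-invariant submanifold of the bounded, open, $S$-invariant set
\[
\{(u,v):|u|<2,\ |v|<1,\ |Au-u|>\tfrac12\}.
\]
Let $\cD$ be an invariant open tubular neighborhood of the submanifold in this set \cite[Thm.~VI.2.2]{Bredon}. It is the total space of a vector bundle over $\R^8$, and is therefore diffeomorphic to $\R^{96}$.
\end{proof}

\end{document}
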